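\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Stable universal sampling near the Landau rate]{Quasi-polynomial stability for universal sampling and off-grid compressive sensing near the Landau rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that multi-band signals can be sampled at any rate above Landau's, on a pattern that does not depend on the bands, with a noise amplification that is only quasi-polynomial in the number of bands. There is an arbitrarily small perturbation $\Lambda$ of $\Z$ such that
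\[
\|f\|_2^2\le \exp\big(C\log^{3/2}(2L)\big)\sum_{\lambda\in\Lambda}|f(\lambda)|^2
\]
whenever the spectrum of $f$ consists of $L$ subintervals of a fixed interval and has measure at most $1-\varepsilon$. The constant $C$ depends neither on $L$ nor on the position of the bands. Earlier bounds at such rates are exponential in $L$, while restricted isometry estimates require oversampling by logarithmic factors. We prove a corresponding theorem in every dimension. It gives the same stability for spectrum-blind acquisition at any rate above twice the Landau rate and, for bounded signals, Mean Squared Error (MSE) bounds that do not depend on the number of bands at all.
\end{abstract}

\maketitle

\section{Introduction}
The number of degrees of freedom of a multi-band signal, per unit of time, is the measure of its spectrum. This is the \emph{Landau rate} \cite{La}, and it can be far below the Nyquist rate. Davenport and Wakin \cite{DW} built a method of compressive acquisition on this fact, using a dictionary of modulated Slepian sequences. Abreu and Romero \cite{AR} proved that the critical number of such sequences already captures a random multi-band signal in the mean-squared sense, and pointed out the relevance of their estimate to the determination of stable sampling rates.

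Thus the critical number of coefficients suffices to \emph{describe} the signal. In this article we ask whether essentially the same number of point samples, at locations fixed before the bands are known, suffices to \emph{acquire} it stably. Such samples can determine the signal, but the known bounds on the amplification of noise are exponential in the number of bands. We replace them by a quasi-polynomial bound, valid for all configurations of bands simultaneously and at every rate above the critical one (Theorems \ref{th_main} and \ref{th_finite}). As in \cite{AR}, no individual Slepian function is analyzed: concentration operators enter only through their traces and Hilbert--Schmidt norms.

\section{Universal sampling}
\label{sec_univ}
For a compact set $S\subseteq\R^d$, let $PW_S$ be the space of functions in $L^2(\R^d)$ whose Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$ is supported on $S$. The \emph{sampling constant} $\mathcal K(\Lambda,S)\in(0,\infty]$ of a discrete set $\Lambda$ is the best constant in
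\[
\|f\|_2^2\le \mathcal K(\Lambda,S)\sum_{\lambda\in\Lambda}|f(\lambda)|^2,\qquad f\in PW_S.
\]
It is the worst-case factor by which least squares reconstruction amplifies the energy of the noise. We normalize the density of $\Lambda$ to $1$. By Landau's theorem \cite{La}, $\mathcal K(\Lambda,S)<\infty$ then forces $|S|\le 1$. If $\Lambda$ may depend on $S$, this density can be approached with constants that do not depend on the shape of $S$ \cite{BV}. In compressive acquisition, however, a single $\Lambda$ has to serve all spectra. Two kinds of results address this problem.

The first kind reaches the optimal rate. Feng and Bresler \cite{FB} and Mishali and Eldar \cite{ME} use periodic patterns for which all maximal minors of a Fourier matrix are non-zero. Examples are the bunched patterns and, by Chebotar\"ev's theorem, the patterns of prime period \cite{Ta}. Olevskii and Ulanovskii \cite{OU} constructed \emph{universal sampling sets}: small perturbations of $\Z$ such that $\mathcal K(\Lambda,S)<\infty$ for every compact $S$ with $|S|<1$. Matei and Meyer \cite{MM} showed that simple quasicrystals are also universal. These theorems say little about the size of the constant. For a union of $L$ intervals, the inversion of Vandermonde matrices gives bounds that are exponential in $L$, and the Fourier submatrices behind bunched patterns are indeed exponentially ill-conditioned \cite{Ba,SU}. Some growth in $L$ is unavoidable, because universal stable sampling fails for bounded open spectra \cite{OU}.

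The second kind of result gives bounded constants and gives up the rate. Restricted isometry estimates for Fourier matrices \cite{CT,RV,HR,BIK}, including those for jittered samples \cite{LY}, oversample by logarithmic factors, which here grow with $L$. The logarithms can be removed for random supports \cite{CZ}, or when point samples are replaced by Gaussian linear measurements \cite{DW,CGE}. To our knowledge, no subexponential bound valid for all spectra was known for point samples near the Landau rate.

To state our results, let $|x|$ denote the maximum norm on $\R^d$ and $\C^d$, and fix $\kappa\in(0,1]$. We call $\Lambda=(\lambda_n)_{n\in\Z^d}$ a \emph{$\kappa$-perturbation} of $\Z^d$ if $|\lambda_n-n|\le\kappa/2$ for all $n$. Throughout,
\[
\gamma:=1+\frac1{d+1},\qquad \nu:=2d+6,
\]
and \emph{all constants depend only on $d$ and $\kappa$}. One integer $q$ controls both the bandwidth and the margin above the Landau rate.

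\begin{theorem}[Universal sampling estimate]
\label{th_main}
There is a $\kappa$-perturbation $\Lambda$ of $\Z^d$ with the following property. If $q\ge2$ and $\ell\ge1$ are integers and $S\subseteq[-q,q]^d$ is a compact set such that
\begin{equation}
\label{eq_S}
\big|S+[-1/\ell,1/\ell]^d\big|\le 1-1/q,
\end{equation}
then
\begin{equation}
\label{eq_main}
\mathcal K(\Lambda,S)\le\exp\big(Cq^{\nu}\log^{\gamma}(q\ell)\big).
\end{equation}
In particular, if $S\subseteq[-q,q]^d$ is a union of $L$ axis-parallel boxes and $|S|\le1-2/q$, then
\begin{equation}
\label{eq_boxes}
\mathcal K(\Lambda,S)\le\exp\big(Cq^{\nu}\log^{\gamma}(qL)\big).
\end{equation}
\end{theorem}

Every compact set of measure less than $1$ satisfies the hypothesis for some $q$ and $\ell$, so $\Lambda$ is a universal sampling set. The boxes need not lie on a grid, be separated, or have comparable sizes.

Theorem \ref{th_main} rests on a finite statement, in which the pattern is ordinary jittered sampling. For integers $q,m\ge2$, let
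\[
X:=(\R/m\Z)^d,\qquad M:=m^d,\qquad \Gamma:=[-q,q]^d\cap m^{-1}\Z^d.
\]
Let $\T\subseteq L^2(X)$ be the span of the exponentials $e^{2\pi i\xi\cdot x}$, $\xi\in\Gamma$, and let $\Sigma_{q,m}$ be the set of non-zero $f\in\T$ with at most $(1-1/q)M$ non-zero coefficients. The \emph{peak-to-average ratio} of $f$ is
\[
R(f):=\frac{\|f\|_\infty^2}{M^{-1}\int_X|f|^2}.
\]
By the Cauchy--Schwarz inequality, $1\le R(f)\le M$ for $f\in\Sigma_{q,m}$.

\begin{theorem}
\label{th_finite}
Let the $M$ points $\lambda_n\in X$, $n\in(\Z/m\Z)^d$, be independent, with $\lambda_n$ uniformly distributed on $n+[-\kappa/2,\kappa/2]^d$. With probability at least $1-(qm)^{-d-4}$,
\begin{equation}
\label{eq_finite}
\int_X|f|^2\le\exp\big(Cq^\nu\log^\gamma(2R(f))\big)\sum_n|f(\lambda_n)|^2
\quad\text{for all } f\in\Sigma_{q,m}.
\end{equation}
\end{theorem}

The size $m$ of the problem enters the constant in \eqref{eq_finite} only through $R(f)$. This is the source of the MSE bounds in Section \ref{sec_mse}.

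\section{Analysis of jittered sampling}
\label{sec_proof}
We write $x\lesssim y$ if $x\le Cy$. The cubes $Q_n:=n+[-1/2,1/2]^d$, in $\R^d$ or in $X$, are called \emph{cells}, and $\mu_n$ is the law of $\lambda_n$, so that $d\mu_n\le\kappa^{-d}\mathbf 1_{Q_n}dx$. We use the Plancherel--P\'olya inequality
\begin{equation}
\label{eq_pp}
\sum_n\max_{Q_n}|h|^2\lesssim q^d\int|h|^2,
\end{equation}
both for $h\in\T$ on $X$ and for $h\in PW_{[-q,q]^d}$ on $\R^d$. (Write $h=h*q^d\varphi(q\,\cdot)$ with a fixed Schwartz function $\varphi$, and apply the Cauchy--Schwarz inequality.)

The proof weighs a small probability against the number of cases, as is usual for the smallest singular value of a random matrix \cite{RV2}. The difficulty is that $f$ may be localized on a few cells. Then only a few samples are relevant, and one cannot afford a union bound over all spectra. Three lemmas deal with this. The first finds a set $A$ of simple shape such that $f$ is tiny outside $A$ and much larger on nearly all of $A$.

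\begin{lemma}[Essential support]
\label{lemma_supp}
There are constants $C_0,C_1$ and $c_0\in(0,1]$ with the following property. Let $\rho\ge C_0q^2$ be an integer, $T:=400dq\rho$, $0\ne f\in\T$ and $R:=R(f)$. After multiplying $f$ by a suitable positive number, there are unions of cells $G\subseteq A\subseteq X$ such that, with $a:=|A|$,
\begin{enumerate}
\item[(a)] $|A+[-\rho,\rho]^d|\le C_1a$;
\item[(b)] $\int_{X\setminus A}|f|^2\lesssim ae^{-2\rho}$;
\item[(c)] $|G|\ge(1-\frac1{4q})a$ and $|\{x\in G:|f(x)|<e^{-\rho/4}\}|\lesssim ae^{-c_0\rho/q^2}$;
\item[(d)] $a\ge M(2R)^{-2}$ and $\int_X|f|^2\le2M(2R)^{2T}$.
\end{enumerate}
\end{lemma}

The second lemma says that, seen from $A$, there are far fewer spectra than subsets of $\Gamma$.

\begin{lemma}[Few subspaces]
\label{lemma_few}
For each union $A\subseteq X$ of $a\ge1$ cells there is a family $\mathcal V(A)$ of subspaces of $\T$, each of dimension at most $(1-\frac3{4q})a$, such that
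\[
\log\#\mathcal V(A)\lesssim q^{2d+2}a+\log M
\]
and
\[
\min_{V\in\mathcal V(A)}\dist_{L^2(X)}(f,V)^2\le33q\int_{X\setminus A}|f|^2,\qquad f\in\Sigma_{q,m}.
\]
\end{lemma}

The third lemma treats a single subspace. It makes no assumption on how the values of its elements vary from one cell to another.

\begin{lemma}[Small samples are unlikely]
\label{lemma_small}
Let $G\subseteq X$ be a union of $b\ge1$ cells, let $V\subseteq\T$ be a subspace with $\dim V\le(1-\frac1{2q})b$, and let $0<\eta\le\frac1{4q}$. Let $B(G,V,\eta)$ be the event that some $v\in V$ satisfies
\begin{equation}
\label{eq_event}
\sum_{Q_n\subseteq G}|v(\lambda_n)|^2\le b\qquad\text{and}\qquad
\sum_{Q_n\subseteq G}\int\frac{d\mu_n}{1+|v|^2}\le\eta b.
\end{equation}
Then $\Prob(B(G,V,\eta))\le4(2e^2)^b(4q\eta)^{b/(2q)}$.
\end{lemma}

The three lemmas are proved in Section \ref{sec_tech}.

\subsection{Proof of Theorem \ref{th_finite}}
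\textbf{Step 1} (The bad events). Let $C_2\ge C_0$ be a large constant. A pair $(\rho,A)$, formed by an integer $\rho$ and a union $A$ of $a\ge1$ cells, is \emph{admissible} if it satisfies (a) and
\begin{equation}
\label{eq_adm}
\rho\ge C_2q^{2d+5},\qquad \rho^{d+1}\ge C_2q^3\log(eM/a).
\end{equation}
The \emph{bad events} are the events $B(G,V,\eta_\rho)$, where $(\rho,A)$ is admissible, $G\subseteq A$ is a union of $b\ge(1-\frac1{4q})a$ cells, $V\in\mathcal V(A)$, and
\[
\eta_\rho:=e^{-c_0\rho/(2q^2)}.
\]
We have $b-\dim V\ge a/(2q)\ge b/(2q)$ and, for large $C_2$, $4q\eta_\rho\le\eta_\rho^{1/2}$. Thus Lemma \ref{lemma_small} applies, and since $b\ge a/2$ it gives
\begin{equation}
\label{eq_pb}
\Prob(B(G,V,\eta_\rho))\le\exp\Big(Ca-\frac{c_0a\rho}{16q^3}\Big).
\end{equation}
A bad event $B=B(G,V,\eta_\rho)$ depends only on the $b=:b(B)$ points $\lambda_n$ with $Q_n\subseteq G$.

\smallskip
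\textbf{Step 2} (Counting). We claim that
\begin{equation}
\label{eq_sum}
\sum_{B\text{ bad}}2^{b(B)}\Prob(B)\le(qm)^{-d-4}.
\end{equation}
Fix values $\rho$ and $a$ that occur for some admissible pair, and set
\[
\mathcal E:=q^{2d+2}a+a\rho^{-d}\log(eM/a).
\]
We first check that $\log(qM)\lesssim\mathcal E$ and that at most $e^{C\mathcal E}$ unions of $a$ cells satisfy (a). If $m\le\rho$, then (a) says that $M\le C_1a$, and both facts are clear.

Suppose that $m>\rho$. Then (a) gives $a\gtrsim\rho^d$, so $\log(qM)\le q+a+\log(M/a)\lesssim\mathcal E$. Group the cells into $N'\lesssim M\rho^{-d}$ rectangular blocks with sides between $\rho/3$ and $\rho$. The blocks that contain a cell of $A$ lie in $A+[-\rho,\rho]^d$. Hence there are at most $j:=Ca\rho^{-d}$ of them, and together they contain at most $C_1a$ cells. The number of possible sets $A$ is therefore at most
\[
2^{C_1a}\sum_{i\le j}\binom{N'}{i}\le2^{C_1a}\Big(\frac Ma\Big)^{j}\Big(1+\frac aM\Big)^{N'}\le e^{C\mathcal E}.
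\]

Given $A$, there are at most $2^a$ sets $G$ and, by Lemma \ref{lemma_few}, at most $e^{C\mathcal E}$ spaces $V$. By \eqref{eq_adm}, $\mathcal E\le2a\rho/(C_2q^3)$. So, by \eqref{eq_pb}, the terms of \eqref{eq_sum} that correspond to $(\rho,a)$ add up to at most
\[
(qm)^{-d-4}\exp\Big(C\mathcal E-\frac{c_0a\rho}{16q^3}\Big)\le(qm)^{-d-4}\exp\Big(-\frac{c_0a\rho}{32q^3}\Big),
\]
provided that $C_2$ is large. Summing over $a\ge1$ and $\rho\ge C_2q^{2d+5}$ gives \eqref{eq_sum}.

\smallskip
\textbf{Step 3} (If no bad event occurs, then \eqref{eq_finite} holds). Let $f\in\Sigma_{q,m}$ and $R=R(f)$. Apply Lemma \ref{lemma_supp} with
\[
\rho:=\big\lceil C_3q^{2d+5}(\log2R)^{1/(d+1)}\big\rceil,
\]
and normalize $f$ as in that lemma. By (d), $\log(eM/a)\lesssim\log2R$, so $(\rho,A)$ is admissible if $C_3$ is large compared with $C_2$. We show that
\begin{equation}
\label{eq_low}
\sum_n|f(\lambda_n)|^2>ae^{-2\rho}.
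\end{equation}
Suppose not. By Lemma \ref{lemma_few} and (b), we can write $f=e^{-\rho/2}v+h$, where $v\in V\in\mathcal V(A)$, $h\in\T$ and $\int_X|h|^2\lesssim qae^{-2\rho}$. By \eqref{eq_pp},
\[
\sum_n|v(\lambda_n)|^2\lesssim q^{d+1}ae^{-\rho}.
\]
The set where $|h|>e^{-\rho/2}$ has measure $\lesssim qae^{-\rho}$. Outside this set, $|f|\ge e^{-\rho/4}$ implies $|v|\ge e^{\rho/4}-1$. Hence, by (c),
\[
\sum_{Q_n\subseteq G}\int\frac{d\mu_n}{1+|v|^2}\lesssim a\big(e^{-c_0\rho/q^2}+qe^{-\rho}+e^{-\rho/2}\big).
\]
For large $C_2$ the last two estimates imply \eqref{eq_event} with $\eta=\eta_\rho$, so a bad event occurs. This proves \eqref{eq_low}. Combining it with (d),
\[
\int_X|f|^2\le2(2R)^{2T+2}e^{2\rho}\sum_n|f(\lambda_n)|^2.
\]
Since $\rho\le T\lesssim q^\nu(\log2R)^{1/(d+1)}$, this is \eqref{eq_finite}. The theorem now follows from \eqref{eq_sum}. \qed

\smallskip
As $R\le M$, Step 3 uses only finitely many values of $\rho$. We discard the others, so that there are finitely many bad events for each $(q,m)$.

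\subsection{One pattern for all scales}
A \emph{window of size $m$} is an index set $D=z+\{0,\dots,m-1\}^d$ with $z\in\Z^d$. It is a complete system of residues modulo $m$. We call a $\kappa$-perturbation $\Lambda$ of $\Z^d$ \emph{good} if \eqref{eq_finite} holds, with the sum taken over $n\in D$, for all $q,m\ge2$ and all windows $D$ of size $m$.

\begin{lemma}
\label{lemma_good}
Good perturbations exist.
\end{lemma}

\begin{proof}
Choose all the points $\lambda_n$, $n\in\Z^d$, independently and uniformly. Consider the bad events of all triples $(q,m,D)$, and let $x_B:=2^{b(B)}\Prob(B)$. An index $n$ lies in $m^d$ windows of size $m$. By \eqref{eq_sum}, the sum of $x_B$ over the events that involve $\lambda_n$ is at most
\[
\sum_{q,m\ge2}m^d(qm)^{-d-4}\le\frac12.
\]
Writing $B'\sim B$ when two events involve a common point, we get
\[
x_B\prod_{B'\sim B}(1-x_{B'})\ge x_B2^{-b(B)}=\Prob(B).
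\]
This is the hypothesis of the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, so any finite collection of bad events is avoided with positive probability. Thus \eqref{eq_finite} can be achieved for any finite set of triples. Each triple imposes a closed condition on the compact space $\prod_n(n+[-\kappa/2,\kappa/2]^d)$, and therefore some $\Lambda$ satisfies all of them.
\end{proof}

From now on $\Lambda$ is a good perturbation.

\subsection{Periodization}
\label{sec_per}
Fix a function $\psi$ such that $\widehat\psi\ge0$ is supported on $\{|\xi|\le\frac1{8d}\}$, $\psi(0)=1$, and $|\psi(x)|\lesssim e^{-|x|^{1/2}}$. (Take for $\widehat\psi$ a bump function of Gevrey order less than $2$.) Then $|\psi|\le1$, and $|\psi|^2\ge1/2$ on $[-1,1]^d$.

Let $f$ be a bounded continuous function whose distributional Fourier transform is supported on a compact set $S\subseteq[-q,q]^d$ that satisfies \eqref{eq_S}. For $x_0\in\R^d$ and an integer $J\ge3$, set $m:=J\ell$ and
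\begin{gather*}
g(x):=f(x)\psi\Big(\frac{x-x_0}\ell\Big),\qquad \tilde g(x):=\sum_{k\in\Z^d}g(x+mk),\\
f^*(x_0):=\sup_y|f(y)|\Big(1+\frac{|y-x_0|}\ell\Big)^{-d}.
\end{gather*}
The frequencies of $\tilde g$ are points of $m^{-1}\Z^d$ at distance at most $1/(8d\ell)$ from $S$. The cubes of side $1/m$ centered at these points do not overlap and lie in $S+[-1/\ell,1/\ell]^d$. By \eqref{eq_S} there are at most $(1-1/q)M$ frequencies, so
\[
\tilde g\in\Sigma_{q+1,m}\cup\{0\}.
\]
Choose a window $D$ of size $m$ whose center is within $1/2$ of $x_0$, and let $Q_D:=\bigcup_{n\in D}Q_n$. For $x\in Q_D$ and $k\ne0$ we have $m|k|/4\le|x+mk-x_0|\le2m|k|$. Hence
\begin{equation}
\label{eq_per}
\sup_{Q_D}|\tilde g-g|\lesssim f^*(x_0)\sum_{k\ne0}(J|k|)^de^{-(J|k|/4)^{1/2}}\lesssim f^*(x_0)e^{-J^{1/3}}.
\end{equation}

\subsection{Proof of Theorem \ref{th_main}}
Let $f\in PW_S$, and take $J:=(q\ell)^{C_4}$ with a large integer $C_4\ge6\nu$. Since $R(\tilde g)\le M\le J^{2d}$ when $\tilde g\neq0$, and $\Lambda$ is good,
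\[
|\tilde g(x_0)|^2\le\int_X|\tilde g|^2\le e^\Theta\sum_{n\in D}|\tilde g(\lambda_n)|^2,\qquad\Theta:=Cq^\nu\log^\gamma J,
\]
where $C$ does not depend on $C_4$. As $g(x_0)=f(x_0)$, \eqref{eq_per} gives
\[
|f(x_0)|^2\lesssim e^\Theta\sum_{n\in\Z^d}|f(\lambda_n)|^2\Big|\psi\Big(\frac{\lambda_n-x_0}\ell\Big)\Big|^2+Me^{\Theta-2J^{1/3}}f^*(x_0)^2.
\]
Bounding the supremum in $f^*(x_0)^2$ by a sum over cells and using \eqref{eq_pp}, we see that $\|f^*\|_2^2\lesssim(q\ell)^d\|f\|_2^2$. Integration in $x_0$ yields
\[
\|f\|_2^2\le C\ell^de^\Theta\sum_n|f(\lambda_n)|^2+CJ^{3d}e^{\Theta-2J^{1/3}}\|f\|_2^2.
\]
Because $\Theta\lesssim J^{1/6}\log^2J$, the last coefficient is at most $1/2$ when $C_4$ is large. This proves \eqref{eq_main}.

Finally, the $1/\ell$-neighborhood of a box in $[-q,q]^d$ exceeds the box in measure by $O(q^{d-1}/\ell)$. So a union of $L$ boxes with $|S|\le1-2/q$ satisfies \eqref{eq_S} for some $\ell\lesssim q^dL$, and \eqref{eq_boxes} follows. \qed

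\section{MSE bounds for bounded signals}
\label{sec_mse}
Signals that persist in time, such as the realizations of a stationary process, are measured by their power. For a function $f$ and a sequence $y$, let
\[
P(f):=\limsup_{t\to\infty}\frac1{(2t)^d}\int_{|x|\le t}|f|^2,\qquad
P(y):=\limsup_{t\to\infty}\frac1{(2t)^d}\sum_{|n|\le t}|y_n|^2.
\]
We write $f|_\Lambda=(f(\lambda_n))_n$. The \emph{spectrum} of a bounded continuous function is the support of its distributional Fourier transform. In the next theorem the shape of the spectrum plays no role.

\begin{theorem}
\label{th_power}
Let $q\ge2$ be an integer and let $|f|\le1$. Suppose that the spectrum of $f$ lies in $[-q,q]^d$ and has measure less than $1-1/q$. If $p:=P(f)>0$, then
\[
P(f|_\Lambda)\ge\exp\big(-Cq^\nu\log^\gamma(q/p)\big).
\]
\end{theorem}

\begin{proof}
The spectrum is compact, so it satisfies \eqref{eq_S} for all large $\ell$. Let $\ell\to\infty$ along integers such that $\int_{|x|\le\ell}|f|^2\ge p\ell^d$. We use Section \ref{sec_per} with $x_0=0$ and $J:=\lceil(q/p)^{C_5}\rceil$, where $C_5\ge6\nu$ is large. Here $f^*(0)\le1$, and
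\[
\frac1M\int_{Q_D}|g|^2\ge\frac p{2J^d}\ge J^{-d-1}.
\]
By \eqref{eq_per}, $M^{-1}\int_X|\tilde g|^2\gtrsim J^{-d-1}$ and $\|\tilde g\|_\infty\lesssim1$. Thus $R(\tilde g)\lesssim J^{d+1}$, uniformly in $\ell$. Since $\Lambda$ is good,
\[
\frac1M\sum_{n\in D}|\tilde g(\lambda_n)|^2\ge e^{-\Theta},\qquad\Theta:=Cq^\nu\log^\gamma J\lesssim J^{1/6}\log^2J.
\]
For large $C_5$ the error in \eqref{eq_per} is at most $\frac12e^{-\Theta/2}$. As $|g|\le|f|$, we obtain $M^{-1}\sum_{n\in D}|f(\lambda_n)|^2\ge e^{-\Theta}/4$. The theorem follows on letting $\ell\to\infty$.
\end{proof}

Let $\mathcal C_q$ be the class of functions with $|f|\le1$ whose spectrum lies in $[-q,q]^d$ and has measure less than $\frac12(1-1/q)$. Such a spectrum may contain any number of bands and of spectral lines, with no separation between them.

\begin{corollary}
\label{cor_mse}
Let $f\in\mathcal C_q$ and $y=f|_\Lambda+e$, where $P(e)\le\sigma^2$ and $0<\sigma<1$. Every estimate $f^\#\in\mathcal C_q$ such that $P(y-f^\#|_\Lambda)\le\sigma^2$ has mean squared error
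\[
P(f-f^\#)\le4q\exp\Big(-c\big(q^{-\nu}\log(1/\sigma)\big)^{1/\gamma}\Big).
\]
\end{corollary}

\begin{proof}
The function $h=(f-f^\#)/2$ satisfies the hypotheses of Theorem \ref{th_power}, unless $P(h)=0$. Since $P^{1/2}$ obeys the triangle inequality, $P(h|_\Lambda)\le\sigma^2$. It remains to solve the resulting inequality for $P(h)$.
\end{proof}

If the spectrum is known and $f^\#$ is required to share it, the same proof allows any measure less than $1-1/q$.

\section{Spectrum-blind acquisition of multi-band signals}
\label{sec_cs}
We return to signals of finite energy, and suppose that the bands are unknown to the decoder as well as to the sampler. For $q\ge3$, let $\mathcal M_{q,L}$ be the union of the spaces $PW_S$, where $S\subseteq[-q,q]^d$ is a union of at most $L$ axis-parallel boxes and $|S|\le\frac12-\frac1q$.

\begin{theorem}
\label{th_cs}
Let $f\in\mathcal M_{q,L}$ and $y=f|_\Lambda+e$, with $\|e\|_{\ell^2}\le\sigma$. Every $f^\#\in\mathcal M_{q,L}$ such that $\|y-f^\#|_\Lambda\|_{\ell^2}\le\sigma$ satisfies
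\[
\|f-f^\#\|_2\le\sigma\exp\big(Cq^\nu\log^\gamma(qL)\big).
\]
\end{theorem}

\begin{proof}
The spectrum of $f-f^\#$ lies in a union of $2L$ boxes of measure at most $1-2/q$, and its samples have norm at most $2\sigma$. Apply \eqref{eq_boxes}.
\end{proof}

\begin{remark}
The threshold $1/2$ is optimal: blind recovery requires twice the Landau rate even without noise \cite{ME}. Theorem \ref{th_cs} concerns the analog signal itself, so the modeling error of the Slepian dictionary, estimated in \cite{DW,AR}, does not arise.
\end{remark}

Theorem \ref{th_finite} also has a purely discrete reading. It is a stable counterpart, for jittered nodes, of the non-vanishing of minors in Chebotar\"ev's theorem.

\begin{corollary}
Let $d=1$ and $N\le qm$, let $\lambda_0,\dots,\lambda_{m-1}$ be as in Theorem \ref{th_finite}, and consider the $m\times N$ matrix with entries $e^{2\pi ij\lambda_n/m}$, $0\le j<N$. With probability at least $1-(qm)^{-5}$, every submatrix formed by at most $(1-1/q)m$ columns has condition number at most $\exp(Cq^8\log^{3/2}m)$.
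\end{corollary}

\begin{proof}
Apply \eqref{eq_finite} and \eqref{eq_pp} to $f(x)=\sum_jc_je^{2\pi ijx/m}$, for which $\int_X|f|^2=m\sum_j|c_j|^2$ and $R(f)\le m$.
\end{proof}

\begin{remark}
For $\kappa<1$ the sampling constant must grow at least exponentially in $q$. Let $d=1$ and $f(x)=g(x)\sin^{2q-2}(\pi x)$, with $\widehat g$ supported on $[-\frac1{8q},\frac1{8q}]$. The spectrum of $f$ lies in $2q-1$ subintervals of $[-q,q]$, of total length less than $1/2$. We have $\|f\|_2^2\gtrsim q^{-1/2}\|g\|_2^2$, while $\sum_n|f(\lambda_n)|^2\lesssim\sin^{4q-4}(\pi\kappa/2)\|g\|_2^2$ for every $\kappa$-perturbation.
\end{remark}

\section{Conclusions and outlook}
A single pattern of point samples acquires all multi-band signals in a given frequency range, at any rate above the critical one, with a quasi-polynomial loss of stability. In one dimension and for fixed $q$, universality costs $O(\log^{3/2}L)$ additional bits of precision per sample, where the Vandermonde bounds ask for a number proportional to $L$.

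We do not know the optimal growth in $L$, and in particular whether a polynomial bound holds. The exponent $\gamma$ comes from Step 2 of the proof of Theorem \ref{th_finite}: locating a block of side $\rho$ costs a factor of up to $M$ in the union bound, while its samples gain a factor $e^{-c\rho^{d+1}}$.

We have not optimized the power $q^\nu$. Because of it, our estimates are of interest when the spectrum occupies a fixed, or at least an inverse polylogarithmic, fraction of the frequency range. For $\kappa=1$ a much milder dependence on the bandwidth may be possible. Finally, the set in Lemma \ref{lemma_good} is not explicit, and we give no efficient algorithm for finding the blind estimates of Corollary \ref{cor_mse} and Theorem \ref{th_cs}. For signals of finite energy with known spectrum, least squares suffices.

\section{Technical lemmas}
\label{sec_tech}

\subsection{Concentration operators and the proof of Lemma \ref{lemma_few}}
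For $F\subseteq\Gamma$, let $P_F$ be the orthogonal projection of $L^2(X)$ onto the span of the exponentials with frequencies in $F$. We regard $L^2(A)$ as a subspace of $L^2(X)$, and consider on it the concentration operator
\[
H_Fg:=\mathbf 1_AP_Fg.
\]
Then $0\le H_F\le I$ and $H_F=\sum_{\xi\in F}H_{\{\xi\}}$. Each $H_{\{\xi\}}$ has rank one, and its trace and Hilbert--Schmidt norm both equal $a/M$.

Let $f\in\Sigma_{q,m}$ have frequency set $E$, and put $g:=\mathbf 1_Af$ and $\tau^2:=\int_{X\setminus A}|f|^2$. Then
\begin{equation}
\label{eq_tr}
\tr H_E\le(1-1/q)a,\qquad
\langle(I-H_E)g,g\rangle=\|g-P_Eg\|_2^2\le\tau^2.
\end{equation}
As in Landau's argument \cite{La}, this places $g$ near a subspace of dimension less than $a$. To reduce the number of subspaces, we replace $I-H_E$ by an empirical average over a few frequencies, in the manner of Maurey.

\smallskip
\textbf{Step 1}. Let $N:=\#\Gamma\le(3q)^dM$ and $\delta:=1/(8q)$. Choose a prime $p\in[N,2N]$, and label the elements of $\Gamma$ by distinct residues $\iota(\xi)$ modulo $p$. Set
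\[
s:=\min\Big\{p,\Big\lceil\frac{4Nap}{(\delta M)^2}\Big\rceil\Big\},\qquad\theta:=\frac sp.
\]
With $\alpha,\beta$ independent and uniform modulo $p$, let
\[
W:=\{\xi\in\Gamma:(\alpha\,\iota(\xi)+\beta)\bmod p\in\{0,\dots,s-1\}\}.
\]
The events $\{\xi\in W\}$ have probability $\theta$ and are pairwise independent. The set $W$ takes at most $p^2$ values, none of which depends on $f$. Consider the positive operator
\[
Y:=I-H_\Gamma+\theta^{-1}H_{W\setminus E}.
\]
We have $\E Y=I-H_E$. By pairwise independence, $\Delta:=Y-(I-H_E)$ satisfies
\[
\E\|\Delta\|_{HS}^2\le N(\theta^{-1}-1)(a/M)^2\le\delta^2a/4.
\]
By \eqref{eq_tr} and three applications of Markov's inequality, there is a value of $W$ for which
\begin{equation}
\label{eq_W}
\#W\le4\theta N,\qquad\|\Delta\|_{HS}^2\le\delta^2a,\qquad\langle Yg,g\rangle\le4\tau^2.
\end{equation}

\textbf{Step 2}. Let $V_0$ be the spectral subspace of $Y$ for the interval $[0,\delta)$, and let $\Pi$ be the orthogonal projection onto it. Its dimension $r$ is finite, because $I-Y$ has finite rank. By \eqref{eq_tr} and \eqref{eq_W},
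\[
\delta r\ge\tr(\Pi Y)=r-\tr(\Pi H_E)+\tr(\Pi\Delta)\ge r-(1-1/q)a-\delta\sqrt{ra}.
\]
Since $\sqrt{ra}\le(r+a)/2$, we get $(1-\frac3{16q})r\le(1-\frac{15}{16q})a$, and hence $r\le(1-\frac3{4q})a$.

Also, $\|g-\Pi g\|_2^2\le\delta^{-1}\langle Yg,g\rangle\le32q\tau^2$. Let $V:=P_\Gamma V_0\subseteq\T$. As $f=P_\Gamma f$,
\[
\dist(f,V)^2\le\|f-\Pi g\|_2^2=\tau^2+\|g-\Pi g\|_2^2\le33q\tau^2.
\]

\textbf{Step 3}. Let $\mathcal V(A)$ be the family of spaces obtained in this way as $f$ ranges over $\Sigma_{q,m}$. Given $A$, the space $V$ is determined by the subset $W\setminus E$ of $W$. Therefore $\#\mathcal V(A)\le p^22^{4\theta N}$. Finally, $\log p\lesssim\log(qM)$ and
\[
\theta N\le\frac{4N^2a}{(\delta M)^2}+1\lesssim q^{2d+2}a,
\]
which completes the proof. \qed

\subsection{Proof of Lemma \ref{lemma_small}}
In place of a net we use a Gaussian measure on $V$. Gaussian smoothing serves a similar purpose in \cite{Ol}; here the measure is adapted to the samples.

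Identify $V$ with $\C^r$, and let $\Phi$ be the $b\times r$ matrix of the map $w\mapsto(w(\lambda_n))_{Q_n\subseteq G}$. We may assume that $r\ge1$, since otherwise the event is empty. A non-zero trigonometric polynomial vanishes only on a null set, so each new point almost surely raises the rank until it equals $r$. Thus $\Phi$ is almost surely injective, and
\[
d\mathbb G(w):=\pi^{-r}\det(\Phi^*\Phi)e^{-\|\Phi w\|^2}dw
\]
is a random Gaussian probability measure on $V$. Define the deterministic set
\[
\mathcal S:=\Big\{w\in V:\sum_{Q_n\subseteq G}I_n(w)\le2\eta b\Big\},\qquad I_n(w):=\int e^{-|w|^2}d\mu_n.
\]

\textbf{Step 1}. By the Cauchy--Binet formula, $\det(\Phi^*\Phi)=\sum_F|\det\Phi_F|^2$, where $F$ ranges over the sets of $r$ rows. By independence,
\[
\E\,\mathbb G(\mathcal S)=\sum_F\E\int_{\mathcal S}\pi^{-r}|\det\Phi_F|^2e^{-\|\Phi_Fw\|^2}\prod_{n\notin F}I_n(w)\,dw.
\]
For $w\in\mathcal S$, the inequality between the arithmetic and geometric means bounds the product by
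\[
\Big(\frac{2\eta b}{b-r}\Big)^{b-r}\le(4q\eta)^{b/(2q)}.
\]
The remaining factor has integral at most $1$. Hence
\begin{equation}
\label{eq_EG}
\E\,\mathbb G(\mathcal S)\le2^b(4q\eta)^{b/(2q)}.
\end{equation}

\textbf{Step 2}. Fix the points $\lambda_n$, suppose that $v$ satisfies \eqref{eq_event}, and let $Z$ have law $\mathbb G$. For each $x$, $Z(x)$ is a circular complex Gaussian variable with some variance $s^2\ge0$, so
\[
\E_Z\,e^{-|v(x)+Z(x)|^2}=\frac1{1+s^2}\exp\Big(-\frac{|v(x)|^2}{1+s^2}\Big)\le\frac1{1+s^2+|v(x)|^2}.
\]
By \eqref{eq_event}, $\E_Z\sum_nI_n(v+Z)\le\eta b$, and therefore $v+Z\in\mathcal S$ with probability at least $1/2$.

The law of $v+Z$ has density $\exp(2\operatorname{Re}\langle\Phi w,\Phi v\rangle-\|\Phi v\|^2)$ with respect to $\mathbb G$. The square of this density has integral $e^{2\|\Phi v\|^2}\le e^{2b}$. By the Cauchy--Schwarz inequality, $\mathbb G(\mathcal S)\ge e^{-2b}/4$.

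So $\mathbb G(\mathcal S)\ge e^{-2b}/4$ almost surely on $B(G,V,\eta)$. (This event is measurable, being the projection of a $\sigma$-compact set.) The lemma follows from \eqref{eq_EG} and Markov's inequality. \qed

\subsection{A growth lemma}
The next lemma says that a bounded plurisubharmonic function grows slowly around most real points. It is a variant of an estimate of Donnelly and Fefferman \cite{DF}, and we include a proof because we need the dependence on the parameters.

\begin{lemma}
\label{lemma_growth}
Let $\rho\ge6$, and let $u$ be continuous and plurisubharmonic on $\C^d$, with $0\le u\le H$ on $\{|z|\le8\rho\}$. Then, for $K>0$,
\[
\Big|\Big\{x\in[-\rho,\rho]^d:\sup_{w\in\C^d,\,|w|\le6}u(x+w)>u(x)+K\Big\}\Big|\lesssim\frac{H\rho^{d-1}}K.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1}. Let $d=1$, and let $\mathfrak m$ be the Riesz measure of $u$ restricted to $\{|\zeta|<4\rho\}$. Jensen's formula on the disk of radius $8\rho$ gives $\mathfrak m(\C)\le H/\log2$. By the Poisson--Jensen formula,
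\[
u(z)=\int\log|z-\zeta|\,d\mathfrak m(\zeta)+h(z),\qquad|z|<4\rho,
\]
where $h$ is the Poisson integral of $u$ minus $\int\log|4\rho-z\bar\zeta/(4\rho)|\,d\mathfrak m(\zeta)$. In particular, $|\nabla h|\lesssim H/\rho$ on $\{|z|\le2\rho\}$.

Put $\zeta':=\zeta+6i$ if $\operatorname{Im}\zeta\ge0$, and $\zeta':=\zeta-6i$ otherwise. For real $x$ we have $|x-\zeta'|\ge\max\{6,|x-\zeta|\}$. We claim that, for $|w|\le6$,
\begin{equation}
\label{eq_log}
\log\Big|1+\frac w{x-\zeta}\Big|\le\operatorname{Re}\frac w{x-\zeta'}+3\log(1+t),\qquad t:=\frac{36}{|x-\zeta|^2}.
\end{equation}
If $t\le1$, this follows from the three inequalities
\[
\log|1+z|\le\operatorname{Re}z+\frac{|z|^2}2,\qquad
\Big|\frac w{x-\zeta}-\frac w{x-\zeta'}\Big|\le t,\qquad t\le2\log(1+t).
\]
If $t>1$, the left side of \eqref{eq_log} is at most $\log(1+t)$, and $|w/(x-\zeta')|\le1\le2\log(1+t)$.

Integrating \eqref{eq_log}, we find that for $x\in[-\rho,\rho]$ and $|w|\le6$,
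\[
u(x+w)-u(x)\le6\Big|\int\frac{d\mathfrak m(\zeta)}{x-\zeta'}\Big|+3\int\log\Big(1+\frac{36}{|x-\zeta|^2}\Big)d\mathfrak m(\zeta)+\frac{CH}\rho.
\]
The last two terms have integral $O(H)$ over $[-\rho,\rho]$. The imaginary part of $1/(x-\zeta')$ is $\pm\pi$ times a Poisson kernel, and its real part is $\pi$ times the Hilbert transform of that kernel. So the first integral is the sum of a function with $L^1$ norm $O(H)$ and the Hilbert transform of another such function. Kolmogorov's weak type inequality and Markov's inequality give the bound $O(H/K)$.

\smallskip
\textbf{Step 2}. For general $d$, let $u_0:=u$ and $u_j(z):=\sup_{\zeta\in\C,\,|\zeta|\le6}u_{j-1}(z+\zeta e_j)$, where $e_j$ is the $j$-th coordinate vector. These functions are continuous and plurisubharmonic, and $u_d(x)$ is the supremum in the statement. When all variables but the $j$-th are fixed in $[-\rho,\rho]$, we have $0\le u_{j-1}\le H$ for $|z_j|\le8\rho$. By Step 1 and Fubini's theorem, the subset of $[-\rho,\rho]^d$ where $u_j>u_{j-1}+K/d$ has measure $O(H\rho^{d-1}/K)$. We conclude by summing over $j$.
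\end{proof}

\subsection{Proof of Lemma \ref{lemma_supp}}
We use two classical facts from \cite{Le}. First, if $F$ is entire, of exponential type at most $\sigma$, and bounded on $\R$, then
\begin{equation}
\label{eq_poisson}
\log|F(x+iy)|\le\sigma|y|+(\mathcal P_{|y|}*\log|F|)(x),
\end{equation}
where $\mathcal P_y$ is the Poisson kernel of the half-plane. Second, by Cartan's estimate \cite[Lecture 11]{Le}, if $F$ is entire, $F(0)=1$, and $|F(\zeta)|\le e^K$ for $|\zeta|\le6$, with $K>0$, then
\begin{equation}
\label{eq_cartan}
|\{t\in[0,1]:|F(t)|<e^{-U}\}|\lesssim e^{-U/K},\qquad U>0.
\end{equation}
Applying such an estimate on the cubes where growth is controlled is also the strategy of \cite{Ko}.

\smallskip
\textbf{Step 1} (Choice of the level). Let $\mathcal N(s)$ be the number of cells $Q\subseteq X$ with $\max_Q|f|\ge e^s$. The function $\mathcal N(s)e^{s/T}$ attains its maximum over $\R$ at one of the numbers $\log\max_Q|f|$. We normalize $f$ so that this happens at $s=0$. Then
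\begin{equation}
\label{eq_level}
\mathcal N(s)\le\mathcal N(0)e^{-s/T},\qquad s\in\R.
\end{equation}
Let $A_0$ and $A$ be the unions of the cells counted by $\mathcal N(0)$ and $\mathcal N(-\rho)$ respectively. By \eqref{eq_level},
\begin{equation}
\label{eq_A0}
a\ge|A_0|\ge e^{-\rho/T}a\ge\Big(1-\frac1{8q}\Big)a.
\end{equation}
Property (b) follows from
\[
\int_{X\setminus A}|f|^2\le\sum_{j\ge0}\mathcal N(-\rho-j-1)e^{-2(\rho+j)}\lesssim ae^{-2\rho}.
\]

To prove (d), define $s$ by $\int_X|f|^2=2Me^{2s}$, so that $\|f\|_\infty^2=2Re^{2s}$. Splitting the integral according to whether or not a cell is counted by $\mathcal N(s)$ gives $2M\le2R\,\mathcal N(s)+M$. Hence
\[
\frac M{2R}\le\mathcal N(s)\le ae^{-s/T}.
\]
Since $a\le M$, this yields $e^s\le(2R)^T$. Since $\|f\|_\infty\ge1$, we have $e^{2s}\ge1/(2R)$, and it also yields $a\ge M(2R)^{-2}$.

\smallskip
\textbf{Step 2} (The shape of $A$). Regard $f$ as a periodic entire function on $\C^d$, and let
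\[
u:=\max\{\log|f|+T,\,0\},\qquad H(x):=\sup_{z\in\C^d,\,|z-x|\le8\rho}u(z).
\]
The function $u$ is continuous and plurisubharmonic, and by \eqref{eq_level},
\[
\int_Xu\le\int_{-T}^\infty\mathcal N(s)\,ds\le eTa.
\]

Set $y_0:=8\rho$. In one variable, apply \eqref{eq_poisson} first to $F(\cdot-iy_0)$, and then to $F$ on the line $\operatorname{Im}z=-y_0$. This gives
\[
\log|F(x+iy)|\le3\sigma y_0+(\mathcal P_{y+2y_0}*\log|F|)(x),\qquad|y|\le y_0.
\]
We use this for $f$ in each variable in turn, with $\sigma=2\pi q$. The constant terms add up to $48\pi dq\rho\le T/2$. Moreover, $\mathcal P_{y+2y_0}(\cdot+t)\lesssim\mathcal P_{y_0}$ when $|y|,|t|\le y_0$. Since $\log|f|+T\le u$ and $u\ge0$, we conclude that
\[
H(x)\le T/2+C(\mathcal P_{y_0}^{\otimes d}*u)(x).
\]

Let $A^+:=A+[-\rho,\rho]^d\subseteq X$. For $x\in A^+$, the polydisk that defines $H(x)$ contains a cell of $A$, so $H(x)\ge T-\rho\ge3T/4$. Therefore $H\lesssim\mathcal P_{y_0}^{\otimes d}*u$ on $A^+$, and
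\begin{equation}
\label{eq_H}
\frac34T|A^+|\le\int_{A^+}H\lesssim\int_Xu\lesssim Ta.
\end{equation}
This proves (a).

\smallskip
\textbf{Step 3} (Cells of slow growth). For $K>0$ let
\[
\mathcal Z:=\Big\{x\in X:\sup_{|w|\le6}u(x+w)>u(x)+K\Big\}.
\]
By Fubini's theorem, Lemma \ref{lemma_growth} and \eqref{eq_H},
\begin{align*}
|\mathcal Z\cap A|&=(2\rho)^{-d}\int_{A^+}\big|\{t\in[-\rho,\rho]^d:x+t\in\mathcal Z\cap A\}\big|\,dx\\
&\lesssim\frac1{\rho K}\int_{A^+}H\lesssim\frac{qa}K.
\end{align*}
Take $K:=C'q^2$, with $C'$ so large that $|\mathcal Z\cap A|\le a/(8q)$, and let $C_0:=8C'+6$. Let $G$ be the union of the cells of $A_0$ that are not contained in $\mathcal Z$. By \eqref{eq_A0}, $|G|\ge(1-\frac1{4q})a$.

Let $Q$ be a cell of $G$, and pick $x_0\in Q\setminus\mathcal Z$. Since $\max_Qu\ge T$, we have $u(x_0)\ge T-K>0$. Hence $u(x_0)=\log|f(x_0)|+T$, and so
\[
|f(x_0)|\ge e^{-K},\qquad\sup_{|w|\le6}|f(x_0+w)|\le e^K|f(x_0)|.
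\]
For $\omega\in\R^d$ with $|\omega|=1$, apply \eqref{eq_cartan} to $F(\zeta)=f(x_0+\zeta\omega)/f(x_0)$, with $U=\rho/4-K>0$. As $Q\subseteq x_0+[-1,1]^d$, integration in polar coordinates around $x_0$ gives
\[
|\{x\in Q:|f(x)|<e^{-\rho/4}\}|\lesssim e^{-\rho/(4K)}.
\]
Summing over the cells of $G$ proves (c), with $c_0:=\min\{1,1/(4C')\}$. \qed

\end{document}
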